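\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,enumitem,tikz,hyperref}

\def\BN{\mathbb{N}}
\def\BZ{\mathbb{Z}}
\def\BD{\mathbb{D}}
\def\cL{\mathscr{L}}
\def\cT{\mathscr{T}}
\def\turn{\operatorname{turn}}
\def\wt{\operatorname{wt}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\setlist[enumerate]{label=(\roman*),itemsep=4pt}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Noncommutative friezes and $T$-paths]{Noncommutative friezes, positivity, and $T$-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich conjectured that a noncommutative lift of the cluster recursions of rank $2$ produces Laurent polynomials with positive coefficients.  This is now a theorem, and so is its analogue for triangulated surfaces, where the terms are $T$-paths.

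\medskip
\noindent
We construct such a lift for the frieze of every acyclic quiver, in any rank and with arbitrary exchange polynomials, and prove that the Laurent property and positivity hold.  The entries are given by a $T$-path formula without cancellation, which appears to be new even in commuting variables.

\medskip
\noindent
It follows that noncommutative friezes of Dynkin type are periodic up to frozen factors.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

This paper attaches a noncommutative frieze to each acyclic quiver.  We prove that its entries are Laurent polynomials with positive coefficients, and compute them by a $T$-path formula.  See Definitions \ref{def:frieze} and \ref{def:T-paths} and Theorems \ref{thm:A} and \ref{thm:B}.

$T$-paths were introduced in \cite{Sch} to expand the cluster variables of a polygon.  \c{C}anak\c{c}\i\ and J\o rgensen showed in \cite{CJ} that the $T$-path formula characterises weak friezes on dissected polygons.  The factors of a $T$-path come in a definite order, and the formula remains true when they do not commute; see \cite{BR2} for triangulated surfaces, \cite{BHR} for tagged triangulations, and \cite{CHJ} for weak friezes.  The other main instance of noncommutative positivity is Kontsevich's conjecture in rank $2$, see \cite{K}.  There the Laurent property was proved in \cite{BR1} and \cite{U}, and positivity in \cite{DK} for affine type, in \cite{LS1} and \cite{R1} for binomial exchange relations, and in \cite{R2} for arbitrary exchange polynomials.

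These results concern surfaces or rank $2$.  To our knowledge there has been no such theorem for general quivers, or even for type $E_6$.  Commutative positivity holds in general by \cite{LS2}, \cite{GHKK}, and \cite{BLM}, but it does not imply the noncommutative statement, since many words have the same commutative image.  Our proof uses none of these positivity theorems.

\subsection{Noncommutative friezes}

Throughout, $Q$ is a finite connected quiver with vertices $1,\ldots,n$, where $n \geqslant 2$ and each arrow $i \to j$ has $i<j$.  For each vertex we fix an integer $r_i \geqslant 1$ and an exchange polynomial
\[
  P_i(z) = \sum_{u=0}^{r_i} p_{i,u}z^u
  \quad\mbox{with}\quad p_{i,0} = p_{i,r_i} = 1,
\]
whose remaining coefficients are indeterminates.  Put $R = \BZ[p_{i,u}]$ and $R_+ = \BN[p_{i,u}]$, where $0 \in \BN$.  Let $P_{i,t}(z)$ be $P_i(z)$ for even $t$, and $z^{r_i}P_i(z^{-1})$ for odd $t$.  The classical case is $P_i(z) = 1+z$.

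A path in an oriented surface crosses an oriented curve {\em positively} if it passes from the left of the curve to the right.

\begin{Definition}[The surface and its paths]
\label{def:surface}
For each vertex $i$ take an oriented annulus with an oriented core curve $C_i$.  For each arrow $i \to j$ plumb the two annuli together along a square, respecting their orientations, so that $C_i$ crosses $C_j$ once and positively in the square.  The squares are disjoint, and may be placed in any order around each annulus.  This gives an oriented surface $\Sigma$.

The intersection points cut each curve $C_i$ into {\em gaps}.  For each gap $g$ choose an {\em arc} $x_g$ which runs across the annulus, outside the squares, and crosses $C_i$ once, positively, in $g$.  The arcs are pairwise disjoint, and their end points are the {\em marked points}.

Let $\Pi$ be the groupoid of homotopy classes of paths between marked points; its elements will simply be called paths.  Let $R[\Pi]$ be its algebra.  The product $ww'$ is $w$ followed by $w'$, and is $0$ if $w'$ does not start where $w$ ends.
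\end{Definition}

The arcs cut $\Sigma$ into octagons, one for each arrow.  So $\Pi$ is generated by the arcs and the paths in $\partial\Sigma$, with one relation for each arrow.  We regard $R[\Pi]$ as a ring of noncommutative Laurent polynomials, with the arcs as initial cluster variables and the boundary paths as frozen variables.

Let $g$ be a gap of $C_i$ and let $t \geqslant 0$.  Denote by $c_{g,t}$ the loop, based at the point where $x_g^{(-1)^t}$ ends, which runs once around the annulus parallel to $C_i$.  It has the direction of $C_i$ for even $t$ and the opposite direction for odd $t$.  Following the sides of the octagons expresses it as
\begin{equation}
\label{equ:loop}
  c_{g,t} = \nu_0 y_1 \nu_1 \cdots y_m \nu_m,
\end{equation}
where the $\nu_k$ are boundary paths and there is one factor $y_k$ for each arrow at $i$.  If the arrow joins $i$ and $j$, then the factor is $x_{g'}^{(-1)^u}$ for a gap $g'$ of $C_j$, where $u = t$ if $j>i$ and $u = t+1$ if $j<i$.

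\begin{Definition}[Noncommutative friezes]
\label{def:frieze}
A {\em noncommutative frieze of type $Q$} consists of elements $X_g(t) \in R[\Pi]$, for all gaps $g$ and all $t \geqslant 0$, which satisfy the following.
\begin{enumerate}
  \item  $X_g(0) = x_g$, and each term of $X_g(t)$ has the same starting point and the same end point as $x_g^{(-1)^t}$.
  \item  If $g$ is a gap of $C_i$, then
\begin{equation}
\label{equ:frieze}
  X_g(t+1)\,X_g(t) = P_{i,t}\big( Y_g(t) \big).
\end{equation}
Here $Y_g(t)$ is obtained from the right hand side of Equation \eqref{equ:loop} by replacing each factor $x_{g'}^{(-1)^u}$ with $X_{g'}(u)$, and the constant term of $P_{i,t}$ stands for the constant loop.
\end{enumerate}
\end{Definition}

Solving Equation \eqref{equ:frieze} requires division by $X_g(t)$, so it is not clear that a solution exists in $R[\Pi]$.  Our first main result says that it does.

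\begin{ThmIntro}[Laurent property and positivity]
\label{thm:A}
There is a unique noncommutative frieze of type $Q$.  Each entry $X_g(t)$ is a finite linear combination of paths with coefficients in $R_+$.
\end{ThmIntro}

For a path $w$ put $\chi(w) = \prod_j \xi_j^{\,w \cdot C_j}$, where the $\xi_j$ are commuting variables and $w \cdot C_j$ counts crossings with signs.  If $g$ is a gap of $C_i$, then Equation \eqref{equ:frieze} shows by induction that $\xi_i(t) := \chi\big( X_g(t) \big)$ does not depend on $g$, and that
\begin{equation}
\label{equ:commutative}
  \xi_i(t+1)\,\xi_i(t)
  = P_{i,t}\Big( \prod_{j \to i}\xi_j(t+1) \prod_{i \to j}\xi_j(t) \Big),
\end{equation}
with products over the arrows at $i$.  For $P_i(z) = 1+z$ this is the frieze of type $Q$ from \cite{ARS}.  Its entries are the cluster variables reached by repeated mutation at sources, and in Dynkin type they exhaust the cluster variables.

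\subsection{$T$-paths}

The universal cover of $\Sigma$ is compactified by a closed disc, and the lifts of the marked points lie on the boundary circle.  Let $w,w'$ be composable paths, and lift them to paths from $\alpha$ to $\beta$ and from $\beta$ to $\gamma$.  Put
\[
  \turn(w,w') =
  \begin{cases}
    1 & \mbox{if $\alpha,\beta,\gamma$ are distinct and in anticlockwise order,} \\
    -1 & \mbox{if $\alpha,\beta,\gamma$ are distinct and in clockwise order,} \\
    0 & \mbox{otherwise.}
  \end{cases}
\]
For $\kappa \in \{ 1,0,-1 \}$ define a bilinear product $*_\kappa$ on $R[\Pi]$ as follows: $w *_\kappa w'$ is $ww'$ if the paths are composable with $\turn(w,w') = \kappa$, and is $0$ otherwise.  The ordinary product is the sum of these three.  We write $*$ for $*_1$, so $*$ keeps the concatenations which turn left.

\begin{Definition}[$T$-paths]
\label{def:T-paths}
We define finite sets $\cT_g(t)$ of {\em $T$-paths} by recursion.  A $T$-path $\pi$ is a formal concatenation of paths, with a weight $\wt(\pi)$ which is a monomial in the $p_{i,u}$.  Let $g$ be a gap of $C_i$.  A {\em round at $(g,t)$} is obtained from the right hand side of Equation \eqref{equ:loop} by replacing each factor $x_{g'}^{(-1)^u}$ with an element of $\cT_{g'}(u)$.  Its weight is the product of the weights of these elements.
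\begin{enumerate}
  \item  $\cT_g(0) = \{ x_g \}$ with $\wt(x_g) = 1$.
  \item  $\cT_g(1)$ consists of the concatenations $\rho_1 \cdots \rho_u x_g^{-1}$, where $0 \leqslant u \leqslant r_i$ and the $\rho_k$ are rounds at $(g,0)$.  The weight is $p_{i,u}\prod_k \wt(\rho_k)$.
  \item  For $t \geqslant 1$, the set $\cT_g(t+1)$ consists of the concatenations $\rho_1 \cdots \rho_{r_i}\pi$, where the $\rho_k$ are rounds at $(g,t)$ and $\pi \in \cT_g(t-1)$, which satisfy
\[
  \turn( \rho_1 \cdots \rho_{r_i},\pi ) = 1.
\]
The weight is $\wt(\pi)\prod_k \wt(\rho_k)$.
\end{enumerate}
\end{Definition}

Our second main result replaces the frieze recursion by one which uses neither division nor subtraction.

\begin{ThmIntro}[The $T$-path formula]
\label{thm:B}
If $g$ is a gap of $C_i$ and $t \geqslant 1$, then
\begin{equation}
\label{equ:star}
  X_g(t+1) = Y_g(t)^{r_i} * X_g(t-1).
\end{equation}
Consequently, for each $t \geqslant 0$,
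\begin{equation}
\label{equ:T-path_formula}
  X_g(t) = \sum_{\pi \in \cT_g(t)} \wt(\pi)\,\pi
  \quad\mbox{and}\quad
  \xi_i(t) = \sum_{\pi \in \cT_g(t)} \wt(\pi)\,\chi(\pi).
\end{equation}
\end{ThmIntro}

The second formula in \eqref{equ:T-path_formula} expands every entry of every acyclic frieze, including those of exceptional and wild type.  It also covers friezes of symmetrisable type, since these are obtained from quivers with an automorphism by identifying the variables in each orbit.  Earlier elementary formulae of this kind are those of \cite{Sch} and \cite{MSW} for surfaces and of \cite{LLZ} and \cite{R2} for rank $2$.  The broken lines of \cite{GHKK} apply in general, but require a scattering diagram to be computed first.

\subsection{Dynkin type}

Positivity makes it possible to lift periodicity from commuting to noncommuting variables.

\begin{ThmIntro}[Periodicity]
\label{thm:C}
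Let $Q$ be an orientation of a Dynkin diagram of type $A$, $D$, or $E$ with Coxeter number $h$, and let $P_i(z) = 1+z$ for each $i$.  If $g$ is a gap of $C_i$, then
\[
  X_g(h+2) = \nu\, x_{g'}\, \nu'
\]
for some gap $g'$ of $C_i$ and some boundary paths $\nu,\nu'$.
\end{ThmIntro}

\subsection{Kontsevich's recursion}

If $Q$ is $1 \to 2$, then $\Sigma$ is a torus with one hole.  Join the marked points to a common base point by suitable boundary paths, and list the entries of the frieze as $x_1,x_2,x_3,\ldots$.  Then $\Pi$ is replaced by the free group on $x_1,x_2$, and the recursion reads
\[
  x_1x_3 = P_{1,0}(x_2), \quad x_4x_2 = P_{2,0}(x_3), \quad
  x_5x_3 = P_{1,1}(x_4), \quad x_4x_6 = P_{2,1}(x_5),
\]
and so on with period four.  For example, if both polynomials are $1+z$, then
\begin{align*}
  x_4 &= x_2^{-1} + x_1^{-1}x_2^{-1} + x_1^{-1}, \\
  x_4x_1 &= x_2^{-1}x_1 + x_1^{-1}x_2^{-1}x_1 + 1.
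\end{align*}
The product $*$ discards the last term of $x_4x_1$, and what remains is $x_5$.

Kontsevich's automorphism is $(x,y) \mapsto \big( xyx^{-1},P(y)x^{-1} \big)$.  It is the composite of $(x,y) \mapsto \big( xP(y)^{-1},y \big)$, which is an inverse mutation in the sense of Definition \ref{def:mutation}, and $(x,y) \mapsto ( xyx^{-1},x^{-1} )$, which is induced by a quarter-turn of the torus.  Its iterates are therefore entries of our frieze multiplied by boundary paths.  So the case $Q = (1 \to 2)$ of Theorem \ref{thm:A} gives a new proof of Kontsevich's conjecture.

Mutation along a curve on a surface is not new.  It is the transformation of local systems of higher rank studied by Shende, Treumann, and Williams in \cite{STW}; see also \cite{GK}.  Equation \eqref{equ:star} is a relative of the identity in \cite{BR1} which writes a variable of rank $2$ as such a product minus correction terms.  The new point is that the correction terms are singled out by the direction in which they turn, and that this direction is unaffected by mutation.  We only treat the mutations which make up a frieze.  Positivity along arbitrary sequences of mutations, which move the curves, is not addressed.

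Section \ref{sec:twists} defines twists and mutation, and Section \ref{sec:turning} shows that mutation respects turning.  Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:Thm_AB}, and Theorem \ref{thm:C} in Section \ref{sec:Thm_C}.

\section{Lines, twists, and mutation}
\label{sec:twists}

The surface $\Sigma$ has negative Euler characteristic, so it admits a hyperbolic metric with geodesic boundary.  Let $\BD$ be the closed disc which compactifies its universal cover.  A {\em point} will mean a lift of a marked point; it lies on $\partial\BD$.  A {\em line} will mean a lift of one of the curves $C_i$.  Once the curves have been oriented, the following standard facts are available.
\begin{enumerate}[label=(L\arabic*)]
  \item  A line has two ends on $\partial\BD$, and divides $\BD$ into a left side and a right side.  Distinct lifts of the same curve are disjoint.  Two distinct lines meet at most once, since all crossings of one curve with another have the same sign.
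  \item  The stabiliser of a line $\ell$ is generated by a deck transformation $\tau_\ell$ which moves $\ell$ forwards, once around the curve.  It preserves each side of $\ell$, and moves every point on the right side anticlockwise, towards the forward end of $\ell$.  The stabilisers of distinct lifts of a curve intersect trivially.
\end{enumerate}

\begin{Setup}
\label{set:curve}
For the rest of this section and the next, $C$ is one of the curves $C_i$ with either of its orientations, and $P(z) \in R_+[z]$ has constant term $1$.
\end{Setup}

\begin{Definition}[Twists]
\label{def:twists}
Lift $w \in \Pi$ to a path from $\alpha$ to $\beta$.  The {\em lines of $w$} are the lifts $\ell_1,\ldots,\ell_m$ of $C$ which separate $\alpha$ from $\beta$, listed in order from $\alpha$.  The line $\ell_j$ has {\em sign} $\varepsilon_j = 1$ if $\alpha$ is on its left side, and $\varepsilon_j = -1$ otherwise.

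Write $\tau_j = \tau_{\ell_j}$.  For $a \in \BZ^m$, the {\em twist} $w^a$ is the path which lifts to a path from $\alpha$ to $\tau_1^{a_1} \cdots \tau_m^{a_m}\beta$.  Thus $w^a$ makes a detour $a_j$ times around $C$ at the $j$th crossing.  If $a$ is the $j$th unit vector, then we say that $w^a$ is obtained by a {\em unit twist along $\ell_j$}.
\end{Definition}

\begin{Lemma}
\label{lem:twists}
\begin{enumerate}
  \item  The path $w^a$ has $m$ lines, with the same signs as those of $w$.  We have $(w^a)^b = w^{a+b}$, and the paths $w^a$ are pairwise different.
  \item  A unit twist along a positive line moves the end point of the lift anticlockwise, without reaching or passing the starting point.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i):  Put $g_j = \tau_1^{a_1} \cdots \tau_j^{a_j}$.  The transformation $\tau_j$ fixes $\ell_j$, and preserves the two adjacent components of the complement of all lifts of $C$.  Hence the lines $g_{j-1}\ell_j$, for $1 \leqslant j \leqslant m$, form a path without backtracking in the tree dual to these lifts.  It leads from the component of $\alpha$ to that of $g_m\beta$.  So these are the lines of $w^a$, and the signs are unchanged.  Their stabilisers are generated by the $g_{j-1}\tau_jg_{j-1}^{-1}$, which gives $(w^a)^b = w^{a+b}$.  By (L2), the lines of $w^a$ determine $a_1,\ldots,a_{m-1}$ successively, and then the end point determines $a_m$.

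(ii):  The end point is on the right side of the line and the starting point is on the left, so this follows from (L2).
\end{proof}

By Lemma \ref{lem:twists}(i), the set $\Pi$ is partitioned into {\em twist classes} $\{\, w^a \,|\, a \in \BZ^m \,\}$.  The span of the class of $w$ is a free module of rank one over $R[z_1^{\pm 1},\ldots,z_m^{\pm 1}]$, where $z^a \cdot w = w^a$.

\begin{Definition}[Mutation]
\label{def:mutation}
For $w \in \Pi$ put
\[
  w^+ = \prod_{\varepsilon_j = 1} P(z_j) \cdot w
  \;\;,\;\;
  w^- = \prod_{\varepsilon_j = -1} P(z_j) \cdot w.
\]
Let $\cL^+$ and $\cL^-$ be the $R$-spans of the elements $w^+$ and $w^-$, respectively.  These elements are bases of their spans, as one sees on each twist class.  The {\em mutation along $C$ with polynomial $P$} is the $R$-linear bijection
\[
  \Phi : \cL^- \longrightarrow \cL^+
  \;\;,\;\;
  \Phi(w^-) = w^+.
\]
\end{Definition}

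Informally, $\Phi$ inserts $P(C)$ at each positive crossing and $P(C)^{-1}$ at each negative crossing.  It preserves starting points and end points, and fixes every path which is disjoint from $C$.

\section{Lemmas on turning}
\label{sec:turning}

Let $\lambda$ be an indeterminate.  Since $P(\lambda z)$ is invertible as a power series in $\lambda$, there is a continuous $R[[\lambda]]$-linear endomorphism $\Phi_\lambda$ of $R[\Pi][[\lambda]]$ given by
\[
  \Phi_\lambda(w) = \prod_j P(\lambda z_j)^{\varepsilon_j} \cdot w.
\]

\begin{Lemma}
\label{lem:turning}
If $w,w' \in \Pi$ and $\kappa \in \{ 1,0,-1 \}$, then
\[
  \Phi_\lambda(w) *_\kappa \Phi_\lambda(w') = \Phi_\lambda( w *_\kappa w' ).
\]
\end{Lemma}

\begin{proof}
We can assume that $w$ and $w'$ are composable.  Lift them to paths from $\alpha$ to $\beta$ and from $\beta$ to $\gamma$, with lines $\ell_1,\ldots,\ell_m$ and $\ell'_1,\ldots,\ell'_{m'}$.  For some $q \geqslant 0$, the last $q$ lines of $w$ are the first $q$ lines of $w'$, in reverse order and with opposite signs.  These {\em shared} lines are the ones which separate $\beta$ from both $\alpha$ and $\gamma$.  The remaining lines, in the given order, are the lines of $ww'$.

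The left hand side of the formula is a sum of terms $w^a *_\kappa (w')^b$.  The coefficient of such a term is the product of the coefficients of $z^{a_j}$ in $P(\lambda z)^{\varepsilon_j}$ and of $z^{b_j}$ in $P(\lambda z)^{\varepsilon'_j}$.

Step 1:  The shared lines cancel.  Suppose $q \geqslant 1$, and put $\ell = \ell_m = \ell'_1$ and $\tau = \tau_\ell$.  After applying a deck transformation, the three points belonging to $w^a$ and $(w')^b$ are
\[
  \tau_{m-1}^{-a_{m-1}} \cdots \tau_1^{-a_1}\alpha
  \;\;,\;\;
  \tau^{a_m}\beta
  \;\;,\;\;
  \tau^{a_m+b_1}(\tau'_2)^{b_2} \cdots (\tau'_{m'})^{b_{m'}}\gamma.
\]
The first and third lie on the same side of $\ell$ as $\alpha$ and $\gamma$, and the second lies on the other side.  Moving the second point within its side does not change $\turn$.  Hence, when the other exponents are fixed, $w^a *_\kappa (w')^b$ depends on $a_m$ and $b_1$ only through $N = a_m+b_1$.

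The coefficients belonging to $a_m$ and $b_1$, multiplied and summed over $a_m+b_1 = N$, give the coefficient of $z^N$ in $P(\lambda z)P(\lambda z)^{-1} = 1$.  So the sum is unchanged if we put $a_m = b_1 = 0$ and omit the two factors belonging to $\ell$.  The same argument now applies to $\ell_{m-1} = \ell'_2$, and so on through all the shared lines.

Step 2:  The remaining twists preserve $\turn$.  After Step 1, only the lines of $ww'$ are twisted.  The three points can then be written
\[
  \tau_{m-q}^{-a_{m-q}} \cdots \tau_1^{-a_1}\alpha
  \;\;,\;\;
  \beta
  \;\;,\;\;
  (\tau'_{q+1})^{b_{q+1}} \cdots (\tau'_{m'})^{b_{m'}}\gamma.
\]
If $m>q$, then the first point stays on the side of $\ell_{m-q}$ containing $\alpha$, and this side contains neither of the other two points.  If $m = q$, then the first point is $\alpha$.  The analogous statements hold for the third point and $\ell'_{q+1}$.  It follows that $\turn\big( w^a,(w')^b \big) = \turn(w,w')$.

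Moreover, $w^a(w')^b$ is the corresponding twist of $ww'$, and it has the same coefficient as in $\Phi_\lambda(ww')$.  So the sum is $\Phi_\lambda(ww')$ if $\turn(w,w') = \kappa$, and is $0$ otherwise.
\end{proof}

\begin{Proposition}
\label{pro:turning}
The modules $\cL^-$ and $\cL^+$ are closed under each product $*_\kappa$, and
\[
  \Phi( f *_\kappa f' ) = \Phi(f) *_\kappa \Phi(f')
\]
for $f,f' \in \cL^-$.  The same statements hold for the ordinary product.
\end{Proposition}

\begin{proof}
Write $f$ in the basis $w^-$, and let $f_\lambda$ be obtained by replacing each factor $P(z_j)$ with $P(\lambda z_j)$.  Then $f_\lambda$ and $\Phi_\lambda(f_\lambda)$ are polynomials in $\lambda$, whose values at $\lambda = 1$ are $f$ and $\Phi(f)$.  Define $f'_\lambda$ likewise and put $F = f_\lambda *_\kappa f'_\lambda$.  By Lemma \ref{lem:turning},
\[
  \Phi_\lambda(F) = \Phi_\lambda(f_\lambda) *_\kappa \Phi_\lambda(f'_\lambda),
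\]
so $F$ and $\Phi_\lambda(F)$ are both polynomials in $\lambda$.

On the span of a twist class, $\Phi_\lambda$ is multiplication by $P_+/P_-$, where $P_\pm = \prod_{\varepsilon_j = \pm 1}P(\lambda z_j)$.  The polynomials $P_+$ and $P_-$ involve disjoint sets of the $z_j$ and have constant term $1$, so they are coprime in the unique factorisation domain $R[\lambda][z_1^{\pm 1},\ldots,z_m^{\pm 1}]$.  The components of $F$ and $\Phi_\lambda(F)$ in this class are therefore $P_-G$ and $P_+G$ for some $G$ which is polynomial in $\lambda$.

Putting $\lambda = 1$ shows that $f *_\kappa f'$ is in $\cL^-$ and proves the formula.  Since $\Phi$ is surjective, $\cL^+$ is also closed under $*_\kappa$.  Summing over $\kappa$ gives the last statement.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:Thm_AB}

\begin{Setup}[Steps]
\label{set:steps}
Write each integer $s \geqslant 1$ as $s = tn+i$ with $t \geqslant 0$ and $1 \leqslant i \leqslant n$.  {\em Step $s$} consists of applying the mutation $\Phi_s$ along $C_i$ with polynomial $P_{i,t}$, and then reversing the orientation of $C_i$.

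Just before step $s$, the curve $C_j$ has been reversed $t$ times if $j \geqslant i$, and $t+1$ times if $j<i$.  Hence we have the following.
\begin{equation}
\label{equ:source}
  \mbox{Just before its step, a curve crosses all the other curves positively.}
\end{equation}
If $g$ is a gap of $C_i$, then at this moment $x_g^{(-1)^t}$ crosses $C_i$ positively.  The loop $c_{g,t}$ runs along the right side of $C_i$, in its current direction.
\end{Setup}

The following lemma is Equation \eqref{equ:star}, seen from the moment when $Y_g(t)$ is a single path.

\begin{Lemma}
\label{lem:key}
Let $s = tn+i$ with $t \geqslant 1$, and let $g$ be a gap of $C_i$.  Put $x = x_g^{(-1)^t}$, $c = c_{g,t}$, $P = P_{i,t}$, and $r = r_i$.  Then $\Phi_{s-n},\ldots,\Phi_{s-1}$ can be applied successively to $x^{-1}$, and the result $A$ satisfies
\[
  c^r * A = P(c)\,x^{-1}.
\]
\end{Lemma}

\begin{proof}
Write $P(z) = \sum_u p_uz^u$, and put $w_u = c^{-u}x^{-1}$ for $0 \leqslant u \leqslant r$.

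Step 1:  The form of $A$.  Just before step $s-n$, the curve $C_i$ has the direction of $c^{-1}$, and $x^{-1}$ crosses it once, positively.  The polynomial of this step is $z^rP(z^{-1})$, so
\[
  \Phi_{s-n}(x^{-1}) = \sum_{u=0}^r p_{r-u}w_u.
\]
The next $n-1$ steps treat each curve $C_j$ with $j \neq i$ once.  Until its own step, $C_j$ keeps its orientation.  So by \eqref{equ:source} it is crossed only positively by $c^{-1}$, and by each loop inserted in the steps before its own.  Hence, when $C_j$ is treated, each term $w$ has a representative which crosses $C_j$ only positively.  All lines of $w$ are then positive, so $w = w^-$ is in the domain of the mutation.  Its image $w^+$ is $w$ plus a combination of twists $w^a$, where $a \neq 0$ has non-negative entries.

It follows that $A$ is defined, and that
\begin{equation}
\label{equ:A}
  A = \sum_{u=0}^r p_{r-u}w_u + A',
\end{equation}
where each term of $A'$ is obtained from some $w_u$ by one or more successive unit twists along positive lines.  All these lines are lifts of curves other than $C_i$.

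Step 2:  The paths $w_u$ turn left.  Lift $x$ to an arc $\tilde{x}$ from $\alpha$ to $\beta$.  Let $\ell$ be the line it crosses, oriented as it is just before step $s$, and put $\tau = \tau_\ell$ and $\delta = \tau^{-r}\beta$.  Then $c^r$ lifts to a path from $\delta$ to $\beta$, and $w_u$ lifts to a path from $\beta$ to $\tau^{-u}\alpha$.  See Figure \ref{fig:key}.

The points $\delta$ and $\beta$ are on the right side of $\ell$, where $\delta$ comes before $\beta$ in the anticlockwise direction by (L2).  The point $\tau^{-u}\alpha$ is on the left side.  Hence $\turn(c^r,w_u) = 1$.

\begin{figure}[ht]
\[
\begin{tikzpicture}[scale=1.15]
  \draw (0,0) circle (2.4);
  \draw[thick,->] (0,-2.4) -- (0,2.4);
  \draw[thick,->] (-2.4,0) -- (2.4,0);
  \draw[thick,->] (1.6,-1.79) -- (1.6,1.79);
  \draw[dashed] (110:2.4) .. controls (-0.5,1.3) and (0.5,1.3) .. (70:2.4);
  \draw[dashed] (250:2.4) .. controls (-0.5,-1.3) and (0.5,-1.3) .. (290:2.4);
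  \draw[dashed] (301:2.4) .. controls (1.1,-1.2) and (1.7,-0.9) .. (330:2.4);
  \foreach \a in {110,70,250,290,301} { \fill (\a:2.4) circle (0.05); }
  \draw (110:2.7) node {$\alpha$};
  \draw (70:2.7) node {$\beta$};
  \draw (247:2.75) node {$\tau^{-u}\alpha$};
  \draw (288:2.7) node {$\delta$};
  \draw (2.05,-2.3) node {$\tau_{\ell'}\tau^{-u}\alpha$};
  \draw (-0.2,0.7) node {$\ell$};
  \draw (-1.4,0.25) node {$\ell'$};
  \draw (1.2,0.7) node {$\tau_{\ell'}\ell$};
  \draw (0.6,1.45) node {$\tilde{x}$};
\end{tikzpicture}
\]
\caption{The proof of Lemma \ref{lem:key}, drawn for $u = r$.  Lifts of arcs are dashed.  A unit twist along $\ell'$ carries the point $\tau^{-u}\alpha$ past $\delta$.}
\label{fig:key}
\end{figure}

Step 3:  The terms of $A'$ turn right.  Let $w$ be a term of $A'$, obtained from $w_u$, and let $\ell'$ be the line of the first unit twist.  It has $\beta$ on its left side and $\tau^{-u}\alpha$ on its right side, which we denote by $H$.  After this twist the end point is $\tau_{\ell'}\tau^{-u}\alpha$.

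Each lift of an arc meets only one line.  So $\ell'$ meets $\ell$ between $\tilde{x}$ and $\tau^{-u}\tilde{x}$, and by (L1) it meets $\ell$ nowhere else.  Since $u \leqslant r$, both $\tau^{-u}\tilde{x}$ and $\tau^{-r}\tilde{x}$ lie in $H$.  Consider two paths in $H$ from $\ell'$ to $\partial\BD$.
\begin{itemize}
  \item  The first starts at $\ell \cap \ell'$, follows $\ell$ backwards to $\tau^{-r}\tilde{x}$, and follows this arc to $\delta$.
  \item  The second is the image under $\tau_{\ell'}$ of the path which starts at $\ell \cap \ell'$, follows $\ell$ backwards to $\tau^{-u}\tilde{x}$, and follows this arc to $\tau^{-u}\alpha$.
\end{itemize}
The lines $\ell$ and $\tau_{\ell'}\ell$ meet $\ell'$ in different places, so they are distinct lifts of $C_i$ and hence disjoint.  The two lifts of arcs which occur meet different lines, so they too are distinct and disjoint, and neither meets the line of the other.  Hence the two paths are disjoint.

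The second path starts further forwards on $\ell'$ than the first.  Since $H$ is a disc, it also ends further anticlockwise on $H \cap \partial\BD$.  As $\beta \notin H$, the point $\tau_{\ell'}\tau^{-u}\alpha$ lies in the open anticlockwise interval from $\delta$ to $\beta$.  By Lemma \ref{lem:twists}(ii), the remaining unit twists keep the end point in this interval.  Hence $\turn(c^r,w) = -1$.

Step 4:  Combining Equation \eqref{equ:A} with Steps 2 and 3 gives
\[
  c^r * A = \sum_{u=0}^r p_{r-u}\,c^{r-u}x^{-1} = P(c)\,x^{-1}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Call $f \in R[\Pi]$ {\em expandable at $s$} if $\Phi_s^{-1},\ldots,\Phi_1^{-1}$ can be applied successively to $f$, and denote the result by $E_s(f)$.  The map $E_0$ is the identity.  By Proposition \ref{pro:turning}, the elements which are expandable at $s$ are closed under the ordinary product and under $*$, and $E_s$ respects both products.  The map $E_s$ is injective, preserves starting points and end points, and fixes boundary paths.

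Existence:  Put $X_g(0) = x_g$.  We show by induction on $s = tn+i$ that $x_g^{(-1)^{t+1}}$ is expandable at $s$ for each gap $g$ of $C_i$, and define
\[
  X_g(t+1) = E_s\big( x_g^{(-1)^{t+1}} \big).
\]
Use the notation $x$, $c$, $P$, $r$ of Lemma \ref{lem:key}, now also for $t = 0$.  An arc across one curve is fixed by the mutations along the others.  So by induction, $x$ and all factors in Equation \eqref{equ:loop} are expandable at $s-1$, and
\[
  E_{s-1}(x) = X_g(t) \;\;,\;\; E_{s-1}(c) = Y_g(t).
\]
For the mutation $\Phi_s$, the path $x^{-1}$ has one line, which is negative.  Hence
\[
  \Phi_s^{-1}(x^{-1}) = P(c)\,x^{-1},
\]
and we must show that this element is expandable at $s-1$.

If $t = 0$, then $x^{-1}$ is fixed by $\Phi_1,\ldots,\Phi_{s-1}$.  So $P(c)x^{-1}$ is expandable at $s-1$, and
\begin{equation}
\label{equ:first}
  X_g(1) = P_i\big( Y_g(0) \big)\,x_g^{-1}.
\end{equation}
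If $t \geqslant 1$, then $x^{-1} = x_g^{(-1)^{t-1}}$ is expandable at $s-n-1$ by induction, with expansion $X_g(t-1)$.  The element $A$ of Lemma \ref{lem:key} is therefore expandable at $s-1$, with the same expansion.  By that lemma, $P(c)x^{-1} = c^r * A$ is expandable at $s-1$, and
\[
  X_g(t+1) = E_{s-1}( c^r * A ) = Y_g(t)^r * X_g(t-1).
\]
This completes the induction and proves Equation \eqref{equ:star}.  Applying $E_{s-1}$ to the identity $\big( P(c)x^{-1} \big)x = P(c)$ gives Equation \eqref{equ:frieze}, so the $X_g(t)$ form a noncommutative frieze.

Uniqueness:  The entries just constructed are non-zero because each $E_s$ is injective.  The fundamental group of $\Sigma$ is free, so its group ring over $R$ has no zero divisors.  Hence Equation \eqref{equ:frieze} and the condition on end points determine $X_g(t+1)$ from the entries which precede it in the order of the steps.

Positivity and $T$-paths:  Multiplying out Equations \eqref{equ:first} and \eqref{equ:star} gives parts (ii) and (iii) of Definition \ref{def:T-paths}.  So the first formula in \eqref{equ:T-path_formula} follows by induction on $s$, and the second follows by applying $\chi$.  The weights lie in $R_+$, which finishes the proof of Theorem \ref{thm:A}.
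\end{proof}

\section{Proof of Theorem \ref{thm:C}}
\label{sec:Thm_C}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The commutative frieze of Equation \eqref{equ:commutative} satisfies $\xi_i(h+2) = \xi_i$.  For the bipartite orientation this is \cite[thm.\ 8.8]{FZ}.  The other orientations of a tree are reached by mutations at sources, and give the same frieze with its rows shifted.  By Theorem \ref{thm:A}, the element $X_g(h+2)$ is a sum of paths with positive integer coefficients, and its image under $\chi$ is the monomial $\xi_i$.  So it is a single path $w$, and
\begin{equation}
\label{equ:net}
  w \cdot C_j = \begin{cases} 1 & \mbox{if $j = i$,} \\ 0 & \mbox{otherwise.} \end{cases}
\end{equation}

Step 1:  With respect to each curve $C_j$, in its original orientation, $w$ has no negative lines.  By construction $w$ is in the image of $E_s$ for some $s \geqslant n$, so $f_j = \Phi_j \cdots \Phi_1(w)$ is defined for $0 \leqslant j \leqslant n$.  We show the claim by induction on $j$, together with the following statement: $f_j$ is $w$ plus a combination of paths which differ from $w$ in homology by non-zero combinations of $C_1,\ldots,C_j$.

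The curves are linearly independent in $H_1(\Sigma)$.  So the statement for $j-1$ shows that $w$ is the only term of $f_{j-1}$ in its twist class with respect to $C_j$.  The domain of $\Phi_j$ is the direct sum of its parts in the twist classes, so it contains $w$.  Since $1+z_k$ is not a unit in a Laurent polynomial ring, $w$ has no negative lines with respect to $C_j$.  Then $\Phi_j(w) = w^+$, and the statement for $j$ follows.

Step 2:  By Step 1 and Equation \eqref{equ:net}, exactly one line separates the end points of a lift of $w$.  It is a lift of $C_i$, and it is positive.  Join the two points by a path in the universal cover with as few crossings as possible.  If it crossed a line twice, then we could replace the part between two consecutive such crossings by a path running beside the line.  By (L1), each line crossed by the new part was also crossed by the old part, so the number of crossings would drop.  Hence the path crosses only separating lines, and crosses each of them once.

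So $w$ has a representative which meets the curves only once, crossing $C_i$ positively in some gap $g'$.  The complement of the curves is a collar of $\partial\Sigma$, whence $w = \nu x_{g'} \nu'$ for boundary paths $\nu$ and $\nu'$.
\end{proof}

\end{document}
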